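\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}^2}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\e}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Invisible limit cycles of algebraic foliations]
{Invisible limit cycles of algebraic foliations on the real projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An oval limit cycle of a foliation on the real projective plane is called
invisible if no affine chart contains it. Gan, He and Xiao found such a cycle
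for an algebraic foliation of degree six and proved that none exists in degree
at most two. We determine all the degrees: invisible limit cycles occur in
degree $d$ if and only if $d=3$ or $d\ge5$. In particular they occur in degree
three and cannot occur in degree four. We then construct a foliation of degree
three with at least nine of them, and show that their maximal number grows at
least like $d^4$. Finally, we prove that all limit cycles of a foliation of
degree two lie in one affine chart, and we give such a foliation with at least
three limit cycles in one nest and at least two in another, a distribution
that is impossible for planar quadratic vector fields.
\end{abstract}

\subjclass[2020]{34C07, 34C08, 37F75}
\keywords{Algebraic foliations, real projective plane, affine charts,
limit cycles, nests}

\maketitle
\tableofcontents

\section{Introduction}

The qualitative theory of planar polynomial systems
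\begin{equation}\label{planar}
\dot x=P(x,y),\qquad \dot y=Q(x,y)
\end{equation}
goes back to Poincar\'e \cite{Poincare}. The second part of Hilbert's 16th
problem \cite{Hilbert} asks how many limit cycles such a system can have and
how they can be placed. Hilbert also wrote the equation in homogeneous
coordinates, and in that form the question concerns foliations of $\RP$.

A \emph{singular algebraic foliation $\cF$ of degree $d$} on $\RP$ is given by
a $1$-form
\begin{equation}\label{form}
\alpha=A_1\,dX+A_2\,dY+A_3\,dZ,\qquad XA_1+YA_2+ZA_3=0,
\end{equation}
where the $A_i$ are coprime real homogeneous polynomials of degree $d+1$, see
\cite{LinsNeto}. A \emph{cycle} is a leaf homeomorphic to a circle, and a
\emph{limit cycle} is an isolated cycle. A cycle is \emph{affine} if it is an
oval, that is, if it bounds a disc, and \emph{projective} otherwise. Movasati
and Vieira \cite{MV} proved that projective cycles occur only in odd degree.

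Gan, He and Xiao \cite{GHX} recently studied affine cycles. They asked whether
an affine limit cycle always lies in some affine chart, so that it can be seen
in a system \eqref{planar}, which conditions guarantee this, and how many limit
cycles a foliation of given degree can have. They constructed a foliation of
degree six with an affine limit cycle that meets every line
\cite[Proposition 2.12]{GHX}. We call such cycles \emph{invisible}. They also
proved, using convexity, that there is no invisible cycle for $d\le2$
\cite[Corollary 3.8]{GHX}. From this and Bamon's theorem \cite{Bamon} they
deduced that a foliation of degree two has finitely many limit cycles, and they
gave an example with six \cite[Theorems 4.11 and 4.12]{GHX}. Since a bound
depending only on the degree has been announced for all planar systems
\cite{OpenAI}, we do not pursue finiteness here.

The aim of this article is to sharpen both visibility results of \cite{GHX} to
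a complete classification by degree, and to count invisible cycles. Let $N(d)$
be the supremum of the number of hyperbolic invisible limit cycles over all
foliations of degree $d$. Our main result, Theorem \ref{main}, says that
\begin{center}
\emph{invisible limit cycles exist in degree $d$ if and only if $d=3$ or
$d\ge5$.}
\end{center}
Thus the least possible degree is three rather than six, and the visibility
theorem for $d\le2$ also holds for $d=4$, where cycles need not be convex. We
further prove that
\[
N(3)\ge9,\qquad N(d)\ge\Big\lfloor\frac{d-3}{48}\Big\rfloor^4\quad(d\ge99).
\]
The second bound uses Lundberg's planar examples \cite{Lundberg} and has the
same order of growth as his lower bound for the Hilbert number. In degree two
we show that a single chart contains all the limit cycles, and that the
distribution $(3,2)$ occurs. For planar quadratic systems one of two nests
always contains at most one limit cycle \cite{Zhang,Zegeling}. We do not raise
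the lower bound six of \cite{GHX} for the total number of limit cycles in
degree two.

For algebraic curves, visibility was studied by Cayley \cite{Cayley}. He showed
that a nonsingular real quartic misses some line and observed that this can
fail for sextics. The cycles of a foliation are in general not algebraic, and
our argument for $d=4$ is different. It combines the hairy ball theorem with a
count of tangencies along a line. Such counts are classical for quadratic
systems \cite{Coppel} and are also used in \cite{GHX}. The additional point
here is that in even degree a cycle and its antipode turn in the same
direction, which doubles the number of forced tangencies.

The paper is organized as follows. Section 2 fixes notation and constructs an
invisible limit cycle for $d=3$ and every $d\ge5$. Section 3 excludes the other
degrees and completes the classification. Section 4 treats the number and
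position of limit cycles in degree three, in large degree and in degree two. A
rank computation is deferred to the appendix. All calculations can be checked
by hand.

\section{Invisible cycles on the real projective plane}

In this section we represent foliations by homogeneous vector fields and give
a test for invisibility that is stable under perturbation. We then apply it to
an explicit cubic vector field.

\subsection{Spherical and cylindrical representations}

Write $p=(X,Y,Z)$, and let $\cW_d$ be the space of triples $W=(W_1,W_2,W_3)$ of
real homogeneous polynomials of degree $d$. By exactness of the Koszul complex,
every $1$-form as in \eqref{form}, with coprime coefficients or not, equals
$\alpha_W=\langle p\times W,dp\rangle$ for some $W\in\cW_d$. We call $W$
\emph{reduced} if the components of $p\times W$ are coprime. For $d\ge2$ the
reduced fields are open and dense in $\cW_d$, because their complement is an
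algebraic set that does not contain $(X^d,Y^d,Z^d)$.

Let $\pi:\Sp\to\RP$ be the double covering. The leaves of $\alpha_W=0$ lift to
the orbits of the vector field
\begin{equation}\label{sym}
V_W(p)=W(p)-\langle W(p),p\rangle\,p,\qquad V_W(-p)=(-1)^dV_W(p),
\end{equation}
on $\Sp$. Away from the poles we use the coordinates $(\theta,z)$ of the ray
through $(\cos\theta,\sin\theta,z)$. In these coordinates the antipodal map is
$(\theta,z)\mapsto(\theta+\pi,-z)$. Where $S_W\neq0$ the orbits solve
\begin{equation}\label{cyl}
\frac{dz}{d\theta}=\frac{T_W}{S_W},\qquad
\begin{aligned}
S_W&=W_2\cos\theta-W_1\sin\theta,\\
T_W&=W_3-z\,(W_1\cos\theta+W_2\sin\theta),
\end{aligned}
\end{equation}
with $W$ evaluated at $(\cos\theta,\sin\theta,z)$.

\subsection{A criterion for invisibility}

An affine cycle $\gamma$ bounds a closed disc $D(\gamma)\subset\RP$, whose
preimage consists of two disjoint discs $E$ and $-E$. Conversely, a periodic
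orbit of $V_W$ that is disjoint from its antipode projects to an affine cycle.
The discs of two affine cycles are either nested or disjoint. Since affine
charts are the complements of lines, $\gamma$ is invisible exactly when it
meets every line.

\begin{definition}
A closed curve in $\Sp$ is \emph{balanced} if every nonzero linear form on
$\R^3$ takes both signs on it.
\end{definition}

\begin{lemma}\label{balanced}
Let $\Gamma\subset\Sp$ be a closed curve.
\begin{itemize}
\item[(i)] If $\Gamma$ is balanced, then $\pi(\Gamma)$ meets every line, and
all closed curves sufficiently close to $\Gamma$ in the Hausdorff distance are
balanced.
\item[(ii)] If $\Gamma=-\Gamma$ and $\Gamma$ is not contained in a great
circle, then $\Gamma$ is balanced.
\item[(iii)] If $\Gamma$ contains points $(\theta,z)=(k\pi/3,z_k)$ with
$(-1)^kz_k>0$ for $k=0,\dots,5$, then $\Gamma$ is balanced.
\end{itemize}
\end{lemma}

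\begin{proof}
Statement (i) follows from the connectedness of $\Gamma$ and the compactness of
the set of unit linear forms, and (ii) is clear. For (iii), suppose that
$a_1\cos\theta+a_2\sin\theta+a_3z\ge0$ at the six points. Summing over even $k$
gives $a_3\ge0$, and summing over odd $k$ gives $a_3\le0$. So
$a_1\cos\theta+a_2\sin\theta\ge0$ at all angles $k\pi/3$, which forces
$a_1=a_2=0$.
\end{proof}

The next lemma uses the standard device of multiplying a vector field by a
polynomial and then perturbing.

\begin{lemma}\label{raise}
Let $W\in\cW_d$, $d\ge2$, be reduced or not. Suppose that $V_W$ has balanced
hyperbolic periodic orbits $\Gamma_1,\dots,\Gamma_m$ such that the $2m$ curves
$\pm\Gamma_i$ are pairwise disjoint. If $G$ is a homogeneous polynomial of
degree $g\ge0$ without zeros on these orbits, then $N(d+g)\ge m$.
\end{lemma}

\begin{proof}
Since $V_{GW}=G\,V_W$, the $\Gamma_i$ are hyperbolic periodic orbits of
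$V_{GW}$. They persist for a reduced field in $\cW_{d+g}$ close to $GW$. The
perturbed orbits and their antipodes remain disjoint, and they remain balanced
by Lemma \ref{balanced}(i). Hence they project to $m$ distinct hyperbolic
invisible limit cycles.
\end{proof}

\subsection{An example of degree three}

Put
\begin{equation}\label{RF}
R=X^2+Y^2,\qquad F=ZR-X^3+3XY^2 .
\end{equation}
On the cylinder $R=1$ the cubic $F$ equals $c:=z-\cos3\theta$. The threefold
wave $\cos3\theta$ also underlies the example in \cite{GHX}.

\begin{proposition}\label{exist}
We have $N(d)\ge1$ for $d=3$ and for every $d\ge5$.
\end{proposition}

\begin{proof}
Consider
\[
W=\Big(-YR,\ XR,\ 3Y^3-9X^2Y+\e\big(\tfrac74ZR-Z^3\big)\Big)\in\cW_3 .
\]
Equation \eqref{cyl} reads $dz/d\theta=-3\sin3\theta+\e(\frac74z-z^3)$, that is,
\[
\frac{dc}{d\theta}=\e\Big(\tfrac74(c+\cos3\theta)-(c+\cos3\theta)^3\Big).
\]
Its return map is $c\mapsto c+2\pi\e\,(\frac14c-c^3)+O(\e^2)$, and $c=\frac12$
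is a simple zero of $\frac14c-c^3$. So for small $\e\ne0$ there is a hyperbolic
periodic orbit
\[
\Gamma:\quad z=\cos3\theta+\tfrac12+O(\e).
\]
It is balanced by Lemma \ref{balanced}(iii). It is disjoint from $-\Gamma$,
because $F>0$ on $\Gamma$ and $F$ is odd. Neither $F$ nor $X^2+Y^2+Z^2$
vanishes on $\Gamma$, and products of these two polynomials realize every
degree $g\ge0$ except $g=1$. Lemma \ref{raise} finishes the proof.
\end{proof}

\section{Tangencies and affine visibility}

In this section we first show that a set meeting every great circle must
alternate with its antipode six times along one of them. We then bound the
number of such alternations in terms of the degree, and compare the two
estimates.

\subsection{Sets that meet every great circle}

\begin{lemma}\label{six}
Let $E\subset\Sp$ be a compact set with $E\cap(-E)=\varnothing$ that meets
every great circle. Then there is a great circle $\Lambda$ such that
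$\Lambda\cap(E\cup(-E))$ has at least six connected components.
\end{lemma}

\begin{proof}
For $n\in\Sp$ let $E_n=E\cap n^\perp$, a nonempty compact set. We claim that
the origin lies in the convex hull of some $E_n$.

Suppose not. Then for each $n$ there is $v_n\in\R^3$ with
$\langle v_n,p\rangle>0$ on $E_n$. The compact set
$\{p\in E:\langle v_n,p\rangle\le0\}$ misses the plane $n^\perp$, so it misses
all nearby planes through the origin. Thus the same vector $v_n$ works for all
$n'$ near $n$. A partition of unity gives a continuous map $v:\Sp\to\R^3$ with
$\langle v(n),p\rangle>0$ for all $n$ and all $p\in E_n$. As $E_n$ is nonempty,
the orthogonal projection of $v(n)$ to $n^\perp$ is nonzero. This is a nowhere
vanishing tangent vector field on $\Sp$, which is impossible.

Take $n$ as in the claim and put $\Lambda=\Sp\cap n^\perp$. The set $E_n$
contains no antipodal pair. By Carath\'eodory's theorem in the plane $n^\perp$,
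the origin is therefore a combination of three points $p_1,p_2,p_3\in E_n$ with
strictly positive coefficients. Each $-p_i$ lies on the shorter arc between the
other two points. Hence
\[
p_1,\ -p_3,\ p_2,\ -p_1,\ p_3,\ -p_2
\]
occur on $\Lambda$ in this cyclic order. They belong alternately to the
disjoint closed sets $E$ and $-E$, so they lie in six different components.
\end{proof}

\subsection{The sign of a cycle and a count of tangencies}

Fix a foliation $\cF$ of degree $d$ and a reduced field $W$ defining it, and
write $V=V_W$. Let $E$ be a lift of the disc of an affine cycle. Near a point
of $\partial E$ the flow-box theorem gives an analytic first integral $u$ of
$V$, without critical points, such that $E=\{u\le0\}$ locally. Then
\begin{equation}\label{sign}
V=\sigma\lambda\;p\times\nabla u,\qquad\lambda>0,\quad\sigma=\pm1 .
\end{equation}
The sign $\sigma=\sigma(E)$ records whether $E$ lies to the left or to the
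right of the flow, so it is constant along $\partial E$. Using $u(-p)$ for the
disc $-E$, we see from \eqref{sym} that $\sigma(-E)=(-1)^d\sigma(E)$.

\begin{definition}
If $d$ is even, the \emph{sign} of an affine cycle is the common value of
$\sigma$ on the two lifts of its disc.
\end{definition}

\begin{proposition}\label{count}
Let $\gamma_1,\dots,\gamma_m$ be affine cycles of $\cF$ with pairwise disjoint
discs, and let $K=\pi^{-1}\big(\bigcup_iD(\gamma_i)\big)$. For a great circle
$\Lambda$, let $\kappa$ be the number of components of $\Lambda\cap K$.
\begin{itemize}
\item[(i)] We have $\kappa\le2d$.
\item[(ii)] If $d$ is even and all the $\gamma_i$ have the same sign, then
$\kappa\le d$.
\end{itemize}
\end{proposition}

\begin{proof}
Assume $\kappa>0$. Every component of $K$ is disjoint from its antipode, so
$\Lambda$ is not contained in $K$, and hence $\Lambda$ meets $\partial K$. Let
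$n$ be a unit normal to the plane of $\Lambda$, and parametrize $\Lambda$ by
$p(s)$ with $p'=n\times p$. The function
\[
\varphi(s)=\langle V(p(s)),n\rangle=\langle W(p(s)),n\rangle
\]
is a trigonometric polynomial of degree at most $d$. If it vanished
identically, $\Lambda$ would be invariant. It would then contain, and hence
equal, one of the periodic orbits in $\partial K$. This is impossible because
$\Lambda=-\Lambda$. So $\varphi$ has at most $2d$ zeros on $\Lambda$.

Near a point of $\Lambda\cap\partial K$, formula \eqref{sign} gives
\begin{equation}\label{phi}
\varphi(s)=\sigma\lambda\,\langle n\times p,\nabla u\rangle
=\sigma\lambda\,\frac{d}{ds}u(p(s)).
\end{equation}
In particular the analytic function $u(p(s))$ is not constant, and
$\Lambda\cap\partial K$ is finite. The components of $\Lambda\cap K$ are
therefore closed arcs $[s_1,s_2]$, where $s_1=s_2$ is allowed.

Consider such an arc, contained in a disc of sign $\sigma$. Immediately before
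$s_1$ the function $u(p(s))$ is positive and tends to zero. By analyticity its
derivative is negative there. Similarly, the derivative is positive immediately
after $s_2$. By \eqref{phi}, $\varphi$ has sign $-\sigma$ just before $s_1$ and
sign $\sigma$ just after $s_2$. So each component contains a zero of $\varphi$,
which proves (i).

In case (ii), $\sigma$ is the same for all components of $K$. Then $\varphi$
also changes sign inside each of the $\kappa$ open arcs of
$\Lambda\setminus K$. Hence $2\kappa\le2d$.
\end{proof}

\subsection{Cycles of foliations of degrees zero, one, two and four}

\begin{theorem}\label{visible}
Let $\cF$ be an algebraic foliation of degree $d$ on $\RP$.
\begin{itemize}
\item[(i)] If $d\le2$, every finite set of affine cycles of $\cF$ lies in one
affine chart.
\item[(ii)] If $d=4$, every finite set of affine cycles of the same sign lies
in one affine chart. In particular, each affine cycle lies in an affine chart.
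\end{itemize}
\end{theorem}

\begin{proof}
Among the discs of the given cycles, keep those that are maximal for inclusion.
They are pairwise disjoint, and their union contains all the given cycles. Let
$E\subset\Sp$ be the union of one lift of each of them, so that
$E\cap(-E)=\varnothing$. In both cases Proposition \ref{count} shows that every
great circle meets $E\cup(-E)$ in at most four components. By Lemma \ref{six},
some great circle misses $E$. The complement of the corresponding line is the
required chart.
\end{proof}

Together with Proposition \ref{exist}, this gives the classification.

\begin{theorem}\label{main}
If $d\in\{0,1,2,4\}$, every affine cycle of every algebraic foliation of degree
$d$ on $\RP$ is contained in an affine chart. For every other $d$ there is a
foliation of degree $d$ with a hyperbolic affine limit cycle that is contained
in no affine chart.
\end{theorem}

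\begin{remark}
Foliations of even degree have no projective cycles \cite{MV}. So in degree
four every cycle is visible in some chart, and six, the degree of the example
in \cite{GHX}, is the least even degree in which this fails.
\end{remark}

\section{The number and position of limit cycles in $\RP$}

In this section we bound $N(d)$ from below, first for $d=3$ and then for large
$d$. We end with the position of the limit cycles in degree two.

\subsection{Invisible limit cycles in degree three}

\begin{theorem}\label{nine}
There is an algebraic foliation of degree three on $\RP$ with at least nine
hyperbolic affine limit cycles, none of which is contained in an affine chart.
\end{theorem}

The cycles will bifurcate from a projective cycle that is not a line. To
produce it we perturb a linear center multiplied by a quadratic polynomial.
Planar perturbations of this kind were studied by Gin\'e and Llibre \cite{GL}.

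Put $\zeta=e^{i\theta}$. Let $\cT$ be the complex span of the monomials
$z^j\zeta^l$ such that $j+l$ is odd and
\[
j=0,\ |l|\le3,\qquad\text{or}\qquad 1\le j\le4,\ |l|\le5-j .
\]
By \eqref{cyl}, the map $W\mapsto T_W$ sends $\cW_3$ onto the real-valued
elements of $\cT$. For complex numbers $a,a',b,b'$ with $|a|+|a'|<1$, let
\begin{equation}\label{C}
C=1-a\zeta^2-a'\zeta^{-2}-z\,(b\zeta+b'\zeta^{-1}).
\end{equation}
We call $C$ \emph{real} if $a'=\bar a$ and $b'=\bar b$. It is then the
restriction to the cylinder of a real quadratic form, also denoted by $C$. For
$T\in\cT$ and small $z$, define
\begin{equation}\label{M}
\begin{aligned}
M_T(z)&=\frac1{2\pi}\int_0^{2\pi}\frac TC\,d\theta
=\sum_{k\ge0}m_k(T)\,z^{2k+1},\\
w(T)&=\frac1{2\pi}\int_0^{2\pi}\zeta^3\,\frac TC\Big|_{z=0}\,d\theta .
\end{aligned}
\end{equation}
The function $M_T$ is odd because $T$ is odd and $C$ is even under the
antipodal map. The following lemma is proved in Appendix \ref{app}.

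\begin{lemma}\label{rank}
There is a real $C$ for which each of the two families $\{m_0,\dots,m_9\}$ and
$\{m_0,\dots,m_8,w\}$ is linearly independent on $\cT$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{nine}]
Fix $C$ as in Lemma \ref{rank}. For small $W\in\cW_3$ consider the field
$C\cdot(-Y,X,0)+W$. Near $z=0$ its orbits solve
\begin{equation}\label{ode}
\frac{dz}{d\theta}=\frac{T_W}{C+S_W}.
\end{equation}

\smallskip\noindent\emph{Step 1: an odd displacement function.}
Let $\Pi_W(z_0)=-z(\pi)$, where $z(\theta)$ solves \eqref{ode} with $z(0)=z_0$.
Equation \eqref{ode} is invariant under the antipodal map, so its return map is
$\Pi_W\circ\Pi_W$. Also $\Pi_0=-\mathrm{id}$. By the implicit function theorem,
the equation
\begin{equation}\label{sum}
\Pi_W(\mu+r)+\Pi_W(\mu-r)=2\mu
\end{equation}
has a unique small solution $\mu=\mu(r,W)$. It is analytic and even in $r$, and
$\mu(r,0)=0$. With this $\mu$, the function
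\[
\Delta(r,W)=\Pi_W(\mu-r)-\Pi_W(\mu+r)-2r=2\pi\sum_{k\ge0}d_k(W)\,r^{2k+1}
\]
is analytic and odd in $r$, and it vanishes for $W=0$.

If $\Delta(r,W)=0$ and $r>0$, then $\Pi_W$ exchanges the points $\mu+r$ and
$\mu-r$. They lie on two distinct periodic orbits, antipodal to each other, and
different values of $r$ give different pairs. The equations \eqref{sum} and
$\Delta=0$ are the sum and the difference of the equations
$\Pi_W(z_1)=z_2$ and $\Pi_W(z_2)=z_1$, whose Jacobian is
$\Pi_W'(z_1)\Pi_W'(z_2)-1$. Hence a simple zero of $\Delta(\cdot,W)$ gives a
hyperbolic pair.

We have $\Pi_{\e W}(z)=-z-\e f(z)+O(\e^2)$ with
$f(z)=\int_0^\pi T_W/C\,d\theta$. Therefore
\[
\Delta(r,\e W)=\e\big(f(r)-f(-r)\big)+O(\e^2)=2\pi\e\,M_{T_W}(r)+O(\e^2).
\]
So the differential of $d_k$ at $W=0$ is $W\mapsto m_k(T_W)$.

\smallskip\noindent\emph{Step 2: a multiple projective cycle that is not a
line.}
The $m_k$ are real on real elements of $\cT$. By Lemma \ref{rank}, the map
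$(d_0,\dots,d_8)$ is a submersion near $W=0$, and neither $m_9$ nor $w$
vanishes identically on the kernel of its differential. Choose $W_*$ in this
kernel with $m_9(T_{W_*})\ne0$ and $w(T_{W_*})\ne0$. There is a curve
$W(\e)=\e W_*+O(\e^2)$ on which $d_0=\dots=d_8=0$. For small $\e\ne0$ we have
$d_9(W(\e))\ne0$.

The fixed point $\mu(0,W(\e))$ of $\Pi_{W(\e)}$ gives a solution
$z=\eta(\theta)$ of \eqref{ode} with $\eta(\theta+\pi)=-\eta(\theta)$. Since
$\eta=O(\e)$,
\[
\int_0^{2\pi}\zeta^3\,\eta'(\theta)\,d\theta=2\pi\e\,w(T_{W_*})+O(\e^2)\ne0 .
\]
So $\eta$ is not a linear combination of $\cos\theta$ and $\sin\theta$, and its
graph $\Gamma_0$ is not a great circle. By Lemma \ref{balanced}(ii), $\Gamma_0$
is balanced. We now fix such an $\e$ and write $W^0=W(\e)$.

\smallskip\noindent\emph{Step 3: unfolding.}
Since $(d_0,\dots,d_8)$ is a submersion at $W^0$, for small $t>0$ we can choose
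$W^t=W^0+O(t^2)$ such that $d_0(W^t),\dots,d_8(W^t)$ are the coefficients of
$r,r^3,\dots,r^{17}$ in $d_9(W^0)\,r\prod_{j=1}^9(r^2-j^2t^2)$. As $t\to0$,
\[
t^{-19}\Delta(t\rho,W^t)\longrightarrow
2\pi d_9(W^0)\,\rho\prod_{j=1}^9(\rho^2-j^2)
\]
in the $C^1$ topology on bounded intervals. Thus $\Delta(\cdot,W^t)$ has nine
simple positive zeros of size $O(t)$. The corresponding hyperbolic periodic
orbits tend to $\Gamma_0$, so for small $t$ they are balanced by
Lemma \ref{balanced}(i). Lemma \ref{raise} with $G=1$ gives $N(3)\ge9$.
\end{proof}

\subsection{Invisible limit cycles in large degree}

Every planar nest can be made invisible at a linear cost in the degree.

\begin{theorem}\label{transfer}
Suppose that a system \eqref{planar} of degree at most $n$ has $m\ge1$ nested
hyperbolic limit cycles. Then $N(d)\ge m$ for $d=4n+1$ and for every
$d\ge4n+3$.
\end{theorem}

\begin{proof}
The innermost cycle surrounds an equilibrium. After a translation and a
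dilation, this equilibrium is the origin and all $m$ cycles lie in the open
unit disc. With $R$ and $F$ as in \eqref{RF}, let
\[
\Phi(X,Y,Z)=\Big(\frac{FX}{R^2},\ \frac{FY}{R^2}\Big).
\]
This map is homogeneous of degree zero. On the cylinder it equals
$(c\cos\theta,c\sin\theta)$, so it is a diffeomorphism from $\{c>0\}$ onto
$\R^2\setminus\{0\}$.

Since $P$ and $Q$ have no constant terms, $R^{2n}F^{-1}(P\circ\Phi)$ and
$R^{2n}F^{-1}(Q\circ\Phi)$ are homogeneous polynomials of degree $4n-3$. The
forms $R^3\Phi^*dx$ and $R^3\Phi^*dy$ have homogeneous polynomial coefficients
of degree five and annihilate the radial field. Hence
\[
R^{2n+3}F^{-1}\,\Phi^*(P\,dy-Q\,dx)=\alpha_W
\quad\text{for some }W\in\cW_{4n+1}.
\]
The preimages of the $m$ cycles in $\{c>0\}$ are hyperbolic periodic orbits of
$V_W$. Each lies in $\{0<c<1\}$ and attains every value of $\theta$, so it is
balanced by Lemma \ref{balanced}(iii). Their antipodes lie in $\{c<0\}$. Now
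apply Lemma \ref{raise}, taking for $G$ products of $F$ and $X^2+Y^2+Z^2$.
\end{proof}

Lundberg \cite[Theorem 1]{Lundberg} proves that for every integer $k\ge2$ there
is a planar polynomial vector field of degree at most $12k$ with at least $k^4$
nested hyperbolic limit cycles. Taking $k=\lfloor(d-3)/48\rfloor$ gives the
following consequence.

\begin{corollary}
For every $d\ge99$ we have $N(d)\ge\lfloor(d-3)/48\rfloor^4$.
\end{corollary}

\subsection{The position of limit cycles in degree two}

In an affine chart, a foliation of degree two is given by
\begin{equation}\label{deg2}
\dot x=P_2(x,y)+xK_2(x,y),\qquad \dot y=Q_2(x,y)+yK_2(x,y),
\end{equation}
where $P_2,Q_2$ have degree at most two and $K_2$ is a quadratic form. These
are the cubic systems with degenerate infinity, or quadratic-like cubic
systems, studied in \cite{GP,LCDPY}. By \cite[Corollary 3.8]{GHX}, each limit
cycle can be seen in a chart of its own. The next theorem shows that one chart
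serves for all of them, so that counting limit cycles in degree two is exactly
the planar problem for \eqref{deg2}. Its first assertion is the analogue of a
classical property of quadratic systems \cite{Coppel}.

\begin{theorem}\label{onechart}
The limit cycles of a foliation of degree two on $\RP$ form at most two nests,
and all of them lie in one affine chart.
\end{theorem}

\begin{proof}
All cycles are affine by \cite{MV}. If two cycles of the same sign had disjoint
discs, a line through both discs would lift to a great circle with
$\kappa\ge4$, contrary to Proposition \ref{count}(ii). So the cycles of each
sign are nested. There are finitely many limit cycles by
\cite[Theorem 4.11]{GHX}, and Theorem \ref{visible}(i) provides the chart.
\end{proof}

A quadratic system with two nests has at most one limit cycle in one of them
\cite{Zhang,Zegeling}. The six cycles constructed in \cite{GHX} follow the same
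pattern, with distribution $(5,1)$. Foliations of degree two are not subject to
this restriction.

\begin{theorem}\label{threetwo}
There is a foliation of degree two on $\RP$ with at least three limit cycles in
one nest and at least two in the other.
\end{theorem}

We perturb a reversible quadratic system with two centers. This is a known
source of the distribution $(3,1)$, see \cite{YH}, and the boundaries of its
period annuli are studied in \cite{MarinV}. Here the perturbation also destroys
both invariant lines, which yields one more cycle in the smaller nest.

\begin{proof}[Proof of Theorem \ref{threetwo}]
Let
\[
U(x)=|x|^{-1/2}\Big(\frac25-\frac85x+\frac23x^2\Big),\qquad
H=|x|^{-1/2}y^2+U(x),
\]
and put $\nu=|x|^{-1/2}x^{-1}$. Then $U'=\nu\,(x-1)(x+\frac15)$ and
$dH=\nu\,\omega_0$, where
\[
\omega_0=2xy\,dy+\Big((x-1)\big(x+\tfrac15\big)-\tfrac12y^2\Big)dx .
\]
The function $U$ tends to $+\infty$ as $|x|\to0$ and as $|x|\to\infty$, and its
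only critical points are $1$ and $-\frac15$. So each half-plane $\pm x>0$ is
filled by the ovals $H=h$ around one center.

For a polynomial $B(x)=b_0+b_1x+b_2x^2+b_3x^3$, set
\[
\omega_1=\tfrac23b_0\,dy+b_1y\,dx+b_2xy\,dx+\tfrac25b_3x^2(y\,dx-x\,dy).
\]
The form $\omega_0$ defines a foliation of degree two. Hence so does
$\omega_0+\e\omega_1$ for small $\e$, since it has the shape \eqref{deg2}.
Integrating by parts along an oval gives
$\oint\nu\,\omega_1=\oint|x|^{-5/2}B(x)\,y\,dx$. Up to a nonzero constant
factor, the first-order displacement in the half-plane $\pm x>0$ is therefore
\[
M_\pm(h)=\int_{\{\pm x>0,\ U\le h\}}|x|^{-9/4}B(x)\sqrt{h-U(x)}\,dx .
\]
By the Poincar\'e--Pontryagin theorem \cite[Part II]{CL} and analyticity of the
return map, $k$ sign changes of $M_\pm$ give at least $k$ nested limit cycles
in that half-plane for small $\e\ne0$. It suffices to find $B$ for which $M_+$
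has three sign changes and $M_-$ has two.

\smallskip\noindent\emph{Behavior for large $h$.}
The endpoints of the interval of integration satisfy $|x|\asymp h^{-2}$ and
$|x|\asymp h^{2/3}$. On this interval $h-U\le2h$, and on the subinterval
$U\le h/2$, whose endpoints have the same orders, $h-U\ge h/2$. So the
contributions of $1,x,x^2,x^3$ to $M_\pm$ have the exact orders
\begin{equation}\label{orders}
h^3,\qquad h,\qquad h,\qquad h^{5/3},
\end{equation}
respectively, and the contribution of $x^j$ has the sign $(\pm1)^j$.

\smallskip\noindent\emph{Behavior near the center $x=1$.}
Take $B=x\big((x-1)(x+q)+\beta\big)$ with $q>0$. Introduce the analytic
coordinate $s$, increasing with $x$, such that $U(x)-U(1)=s^2$. Write
$x^{-9/4}B\,dx/ds=\sum g_js^j$. Then
\[
M_+(h)=\sum_{j\ge0}c_j\,g_{2j}\,\big(h-U(1)\big)^{j+1}
\]
with constants $c_j>0$. The coefficient $g_0$ has the sign of $\beta$. If
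$\beta=0$, then $\sum g_js^j=2s\psi$, where
\[
\psi=x^{1/4}\,\frac{x+q}{x+\frac15},\qquad
\frac{\psi'(1)}{\psi(1)}=\frac1{1+q}-\frac7{12}.
\]
Thus $g_2$ has the sign of $\frac57-q$. For $q=\frac57$ we find
$d\psi/ds=2s\chi$, where
\[
\chi=\frac{\psi'}{U'}=\frac{x^{3/4}\,(x-\frac17)}{4\,(x+\frac15)^3},\qquad
\frac{\chi'(1)}{\chi(1)}=\frac34+\frac76-\frac52=-\frac7{12}.
\]
As $\chi(1)>0$, this shows that $g_4=\frac43\,\frac{d\chi}{ds}\big|_{s=0}<0$.

\smallskip\noindent\emph{Choice of $B$.}
Start from $B=x(x-1)(x+\frac57)$. Then $M_+$ is negative near the center,
because $g_0=g_2=0$ and $g_4<0$, and it is positive for large $h$ by
\eqref{orders}. The function $M_-$ is positive near its center, because
$B(-\frac15)>0$, and it is negative for large $h$ by \eqref{orders}. Fix values
of $h$ at which these four signs are attained.

We now make three changes, each so small that all signs recorded before it are
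preserved. First decrease $q$. Then $g_2>0$, and $M_+$ becomes positive closer
to the center. Next take $\beta<0$. Then $g_0<0$, and $M_+$ becomes negative
still closer to the center. Finally add a constant $b_0>0$ to $B$. By
\eqref{orders}, $M_-$ becomes positive for very large $h$. In order of
increasing $h$, the function $M_+$ now takes the signs $-,+,-,+$, and $M_-$
takes the signs $+,-,+$.
\end{proof}

\appendix
\section{Proof of Lemma \ref{rank}}\label{app}

Each of the two independence statements says that some minor is nonzero. These
minors are holomorphic functions of $(a,a',b,b')$ on the connected domain
$|a|+|a'|<1$. A holomorphic function on this domain that vanishes on the real
locus $a'=\bar a$, $b'=\bar b$ vanishes identically. Applying this to a product
of two minors, we see that it suffices to verify each statement for some
complex $C$. Formula \eqref{M} also defines $M_T$ for $T=\zeta^{-5}$, which
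does not belong to $\cT$, and we shall use it in that case too.

Take $C_0=1-a\zeta^2-z\zeta^{-1}$ with $0<a<1$. For small $z$, Rouch\'e's
theorem shows that $\zeta C_0=\zeta-a\zeta^3-z$ has exactly one zero $\tau$ in
the unit disc. Put $\xi=a\tau^2$, so that $z=\tau(1-\xi)$. For small $z\neq0$
the residue theorem gives
\[
M_T=\frac{T|_{\zeta=\tau}}{1-3\xi}
+\operatorname*{Res}_{\zeta=0}\frac{T}{\zeta-a\zeta^3-z}.
\]
The function $\widehat M_T=(1-3\xi)M_T/\tau$ is a power series in $\xi$. Its
first $k$ coefficients are obtained from $m_0(T),\dots,m_{k-1}(T)$ by an
invertible triangular substitution that does not depend on $T$. We may
therefore compute ranks from $\widehat M_T$.

If $T=z^j\zeta^l$ with $l\ge0$, the residue at the origin vanishes, and
$\widehat M_T$ is a nonzero multiple of $\xi^{(j+l-1)/2}(1-\xi)^j$. The seven
elements
\begin{equation}\label{seven}
\zeta,\quad\zeta^3,\quad z\zeta^2,\quad z\zeta^4,\quad z^2\zeta^3,\quad
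z^3\zeta^2,\quad z^4\zeta
\end{equation}
of $\cT$ thus give polynomials of degrees $0,1,\dots,6$. For
$T=\zeta^{-1},\zeta^{-3},\zeta^{-5}$ the residues at the origin are $-z^{-1}$,
$-z^{-3}$ and $-z^{-5}+2az^{-3}$. Substituting $z=\tau(1-\xi)$ gives
\[
\widehat M_{\zeta^{-1}}=\frac{2a}{1-\xi},\qquad
\widehat M_{\zeta^{-3}}=\frac{a^2(3-\xi)}{(1-\xi)^3},\qquad
\widehat M_{\zeta^{-5}}=\frac{a^3(4-\xi-\xi^2)}{(1-\xi)^5}.
\]
After removing the factors $2a$, $a^2$ and $a^3$, the coefficients of
$\xi^7,\xi^8,\xi^9$ in these three series are the rows of
\[
\begin{pmatrix}1&1&1\\80&99&120\\984&1440&2035\end{pmatrix}.
\]
The upper left $2\times2$ minor is $19$, and the determinant is $1729$. Let
$\mathcal B\subset\cT$ consist of \eqref{seven} together with $\zeta^{-1}$ and
$\zeta^{-3}$. We have shown that, for $C=C_0$,
\begin{itemize}
\item[(a)] the matrix of $m_0,\dots,m_8$ on $\mathcal B$ is invertible;
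\item[(b)] the matrix of $m_0,\dots,m_9$ on $\mathcal B\cup\{\zeta^{-5}\}$ is
invertible.
\end{itemize}

Now consider
\[
T^*=\zeta^{-3}C_0=\zeta^{-3}-a\zeta^{-1}-z\zeta^{-4}\in\cT .
\]
For $C=C_0$ we have $M_{T^*}\equiv0$ and $w(T^*)=1$. By (a), the family
$\{m_0,\dots,m_8,w\}$ is independent for $C=C_0$.

For $C=C_\delta:=C_0-\delta\zeta^{-2}$ with $\delta$ small, we have
\[
\frac{T^*}{C_\delta}=\zeta^{-3}+\delta\,\frac{\zeta^{-5}}{C_\delta}.
\]
Hence $M_{T^*}=\delta M_{\zeta^{-5}}$, with both sides computed for $C_\delta$.
The determinant of $m_0,\dots,m_9$ on $\mathcal B\cup\{T^*\}$ is therefore
$\delta$ times the determinant on $\mathcal B\cup\{\zeta^{-5}\}$. By (b) and
continuity it is nonzero for small $\delta\ne0$. So the family
$\{m_0,\dots,m_9\}$ is independent for $C=C_\delta$, and the lemma follows.
\qed

\end{document}
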